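# The centerflat conjecture is false, but true up to a logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bukh, Matoušek and Nivasch conjectured that every probability measure on $\mathbb R^d$ has a $k$-flat of halfspace depth at least $(k+1)/(k+d+1)$. We disprove this, starting with its first open case, lines in $\mathbb R^4$. The conjecture fails for lines in every dimension $d\ge4$, for all $1\le k\le cd$, and in every fixed codimension $\lambda\ge3$ once $d$ is large. In the other direction, there is always a $k$-flat of depth at least $ck/(d\log(ed/k))$, and a flat of codimension $\lambda$ of depth at least $\frac12-C\sqrt{\lambda/d}$. These results give new asymptotic bounds for Kneser transversals.

## 1. Introduction

The *depth* of a flat $F$ with respect to a Borel probability measure $\mu$ on $\mathbb R^d$ is the infimum of $\mu(H)$ over closed halfspaces $H\supseteq F$. For $0\le k<d$, put
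$$\delta(d,k)=\inf_\mu\ \max_{\dim F=k}\operatorname{depth}_\mu(F).$$
We write $\lambda=d-k$ and $D=d+1$. The letters $c,C$ denote positive absolute constants, and $c_\lambda,C_\lambda$ depend only on $\lambda$.

**Centerflat conjecture** (Bukh, Matoušek and Nivasch [BMN]).
$$\delta(d,k)\ \ge\ \frac{k+1}{k+d+1}\ =\ \frac12-\frac{\lambda-1}{2(2d-\lambda+1)}.$$

### Previous results

The conjecture holds for $k=0$, where it is Rado's centerpoint theorem [R]. It is trivial for $k=d-1$, and it was proved for $k=d-2$ in [BMN]. Bukh and Nivasch [BN] showed that $\delta(d,1)\le 2/(d+2)$, which is the conjectured value.

Projecting and applying Rado's theorem gives $\delta(d,k)\ge1/(\lambda+1)$; see also [ABMR]. The best general lower bound we know of is due to Magazinov and Pór [MP]:
$$\delta(d,k)\ge\frac1{\lambda+1}+\frac1{3(\lambda+1)^3}\qquad(1\le k\le d-2).$$
See [BKM] for a version with several measures. A theorem of Klartag [Kl] implies that $\delta(d,d-\lambda)\to\frac12$ for fixed $\lambda$ as $d\to\infty$.

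### New results

**Theorem 1.** For every $d\ge4$ we have $\delta(d,1)<2/(d+2)$. Thus the conjecture for lines holds if and only if $d\le3$. In dimension four,
$$\delta(4,1)\le\frac{187}{563}<\frac13 .$$

**Theorem 2.** For $1\le k\le d/8$,
$$\delta(d,k)\le(1-c)\,\frac{k+1}{d+1}.$$
In particular, the conjecture fails for all $1\le k\le c'd$, where $c'>0$ is an absolute constant.

**Theorem 3.** For every fixed $\lambda\ge3$ and all large $d$,
$$\delta(d,d-\lambda)\le\frac12-c_\lambda(d\log d)^{-\lambda/(2\lambda-2)}.$$

The exponent $\lambda/(2\lambda-2)$ is at most $3/4$, whereas the conjecture predicts a deficit of order $1/d$. The exponent tends to $1/2$ as $\lambda$ grows, and $\delta(d,k)$ is nondecreasing in $k$. Hence, for each $\varepsilon>0$ and all large $d$, the conjecture fails throughout $3\le\lambda\le d^{1/2-\varepsilon}$.

**Theorem 4.** For all $1\le k<d$,
$$\text{(a)}\quad\delta(d,k)\ge\frac{c\,k}{d\log(ed/k)},\qquad\qquad\text{(b)}\quad\delta(d,k)\ge\frac12-C\sqrt{\frac\lambda d}.$$

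By (a), the conjecture is true up to a factor $O(\log(ed/k))$. For $k=d/2$, for example, the guaranteed depth improves from order $1/d$ to a constant. By (b), the limiting exponent $1/2$ in Theorem 3 is sharp.

We do not determine whether the logarithm in (a) is necessary, or whether the exact conjectured inequality fails for all the remaining intermediate values of $k$.

### Finite sets and Kneser transversals

Suppose $\mu_n\to\mu$ weakly and the $k$-flat $F_n$ has $\mu_n$-depth at least $a>0$. By tightness, all $F_n$ meet a fixed ball, so a subsequence converges to a flat $F$. A closed halfspace $H\supseteq F$ is a limit of closed halfspaces $H_n\supseteq F_n$, and $\mu(H)\ge\limsup\mu_n(H_n)\ge a$.

It follows that the maximum defining $\delta$ is attained. It also follows that lower bounds need only be proved for uniform measures on large finite sets in general position. Finally, our upper bounds hold, up to $o(1)$, for suitable $n$-point sets in general position as $n\to\infty$.

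Let $m(r,d,\lambda)$ be the largest $n$ such that, for every $n$-point set in $\mathbb R^d$, some flat of codimension $\lambda$ meets the convex hulls of all $r$-subsets [ABMR, CMMMR]. A flat does this exactly when every closed halfspace containing it contains more than $n-r$ of the points. Therefore
$$\lim_{r\to\infty}\frac{m(r,d,\lambda)}r=\frac1{1-\delta(d,d-\lambda)} .$$
For fixed $\lambda\ge3$ and large $d$, Theorems 3 and 4 give
$$2-C\sqrt{\lambda/d}\ \le\ \lim_{r\to\infty}\frac{m(r,d,\lambda)}r\ \le\ 2-c_\lambda(d\log d)^{-\lambda/(2\lambda-2)} .$$
The bounds of [ABMR] for this limit are $1+1/\lambda$ and $2$.

## 2. Measures on the edges of a simplex

Identify $\mathbb R^d$ with the hyperplane $\sum x_i=1$ in $\mathbb R^D$. A nonzero vector with nonnegative coordinates stands for its positive multiple on this hyperplane.

Take a loopless multigraph on $[D]$ with edge weights $w_e>0$, total edge weight $W$, and weighted degrees $\deg i$. Choose vertex masses $a_i\ge0$ and *widths* $R_e\ge R$, where $R$ will tend to infinity. Define a measure as follows.

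- Put mass $a_i$ at the basis vector $\mathbf e_i$.
- For each edge $e=ij$, spread mass $w_e$ over the points $\mathbf e_i+\exp(s)\,\mathbf e_j$, with $s$ uniform in $[-R_e,R_e]$.

The second rule is symmetric in $i$ and $j$. The exponential spacing is in the spirit of the stretched grid used in [BN].

The total mass is $M=W+\sum a_i$. Let $\mu$ be the normalized measure, and put $I_i=a_i+\deg i$.

A *configuration* is a partition $[D]=Z\cup B_1\cup\dots\cup B_b$, together with real numbers $\psi_i$ for $i\notin Z$. The *blocks* $B_r$ are nonempty, while $Z$ may be empty. A *state* is a vector $t\in\mathbb R^b$. In a given state, set $\phi_i=\psi_i+t_r$ for $i\in B_r$, and $\phi_i=+\infty$ for $i\in Z$. A vertex $i\notin Z$ *loses* the amount
$$w_e\,h\!\left(\frac{\phi_j-\phi_i}{R_e}\right),\qquad h(s)=\min\Big\{1,\max\Big\{0,\frac{1+s}2\Big\}\Big\},$$
on an edge $e=ij$. Let $\ell_i=\ell_i(t)$ be its total loss. We will use three facts repeatedly:

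- If $i,j\notin Z$, their losses on $e=ij$ add up to $w_e$.
- If $i\notin Z$ and $j\in Z$, then $i$ loses all of $w_e$.
- Losses on edges inside a block do not depend on the state.

**Lemma 5.** For every $k$-flat $F$ there is a configuration with $0\le b\le k+1$ such that, for every state $t$ and every choice of vertices $i_r\in B_r$,
$$M\operatorname{depth}_\mu(F)\le\Big\lfloor\tfrac23(k+1-b)\Big\rfloor\max_iI_i+\sum_{r=1}^b\big(I_{i_r}-\ell_{i_r}(t)\big)+\frac{W\log D}R .$$

*Proof.* Let $L$ be the linear span of $F$. Let $v_i\in L^*$ be the restriction of the $i$th coordinate. The $v_i$ span $L^*$, which has dimension $k+1$. Each nonzero dependency $\sum u_iv_i=0$ gives a halfspace $\{\langle u,x\rangle\le0\}$ containing $F$.

We first remove circuits greedily, as in the theory of almost neighborly configurations (compare [NP]). For $Z\subseteq[D]$, write $V_Z=\operatorname{span}\{v_i:i\in Z\}$. Choose a maximal set $Z$ that is the support of a dependency $u^0$ with at most $\frac23\dim V_Z$ negative entries. We allow $Z=\emptyset$ and $u^0=0$.

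Consider a minimal dependency, with $q$ terms, among the images of the $v_i$, $i\notin Z$, in $L^*/V_Z$. Choose its sign so that as few coefficients as possible are negative. Lift it to a dependency in $L^*$ and add a large multiple of $u^0$. This enlarges the support, raises the dimension of its span by $q-1$, and adds at most $\lfloor q/2\rfloor$ negative entries.

We have $\lfloor q/2\rfloor\le\frac23(q-1)$ for $q\ne2$. So maximality forces $q=2$, with coefficients of opposite signs. Consequently there are a basis $f_1,\dots,f_b$ of $L^*/V_Z$ and a partition of $[D]\setminus Z$ into blocks such that
$$v_i\equiv\exp(-\psi_i)f_r\pmod{V_Z}\qquad(i\in B_r).$$
This is the required configuration, and $\dim V_Z=k+1-b$.

Given $t$ and the chosen vertices, put
$$u_{i_r}=-(|B_r|-1)\exp(\phi_{i_r}),\qquad u_i=\exp(\phi_i)\quad(i\in B_r\setminus\{i_r\}).$$
Then $\sum_{i\notin Z}u_iv_i\in V_Z$, so $u$ extends to a dependency. Add a very large multiple of $u^0$. The result is nonzero: if $Z=\emptyset$, then $b=k+1<D$, so some block has at least two elements.

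We bound the mass in $\{\langle u,x\rangle\le0\}$. Count in full the atoms and edges at the negative entries of $u^0$. This gives the first term. All remaining mass in the halfspace lies on atoms and edges at chosen vertices. For a chosen vertex $i$ and a remaining edge $e=ij$ there are three cases.

- If $j\in Z$, then $u_j$ is very large and positive, so $e$ contributes nothing.
- If $j$ is also chosen, then $e$ contributes $w_e$. This is the sum of the amounts that $i$ and $j$ do not lose on $e$.
- Otherwise $u_i+\exp(s)u_j\le0$ implies $s\le\phi_i-\phi_j+\log D$. So $e$ contributes at most the amount that $i$ does not lose on it, plus $w_e\log D/R$.

Summing proves the lemma. ∎

## 3. Lines: proof of Theorem 1

We use a cycle on $[D]$ whose edges have widths $R,R^2,\dots,R^D$ in some order. For a configuration with two blocks $S,T$, a *pair sum* is a number $\ell_i(t)+\ell_j(t)$ with $i\in S$ and $j\in T$. Define
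$$\Lambda=\liminf_{R\to\infty}\ \inf_{\text{two-block configurations}}\ \sup\{\text{pair sums}\}.$$
This does not depend on the vertex masses.

Suppose $\max_i\deg i\le I\le\Lambda$, and take $a_i=I-\deg i$. Then all $I_i$ equal $I$, and $M=DI-W$. For $k=1$, the right side in Lemma 5 can be made at most $I+o(1)$ in each of the cases $b=0,1,2$, uniformly over all lines. Hence
$$\delta(d,1)\le\frac I{DI-W}.\tag{1}$$

A *cross edge* joins $S$ to $T$. We name four states.

- In state $E$, the block $S$ loses every cross edge in full. In state $E'$, the block $T$ does.
- If there is a cross edge, let $e=ij$ be the narrowest one, with $i\in S$ and $j\in T$. Its loss passes from $i$ to $j$ as $t_S-t_T$ runs through an interval of length $2R_e$. Let $X$ and $Y$ be the states at the two ends of this interval.

Thus $i$ loses all of $e$ in $X$, and $j$ loses all of $e$ in $Y$. On every other edge, the losses in $X$ and $Y$ differ by $O(1/R)$.

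### Dimension four

Give the edges of a pentagon the weights
$$10,\ 11,\ 14,\ 13,\ 14$$
in cyclic order. Make heavier edges narrower, breaking the tie arbitrarily. Then $W=62$, and the degrees in cyclic order are $21,25,27,27,24$. We need two properties.

(i) Nonadjacent vertices have different degrees.

(ii) For a vertex $v$, consider the two edges leaving the set formed by $v$ and its neighbors. The narrower one has weight at least $(\deg v+1)/2$. Indeed, in the order above these weights are $14,13,14,14,13$.

We show that $\Lambda\ge187/6=31\frac16$. Assume $|S|\le|T|$.

*Case 1: $S=\{i\}$.* Use state $E$, so that $\ell_i=\deg i$. If $Z=\emptyset$, some pair sum is at least
$$\deg i+\frac{62-\deg i}4\ge31\tfrac14 .$$
If $Z\ne\emptyset$, then $T$ is a proper subset of the path obtained by deleting $i$, so it meets at least $|T|$ edges of that path. Some vertex of $T$ therefore loses at least the weight of the lightest of these edges. This gives a pair sum of at least $10+11+13=34$.

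*Case 2: $|S|=|T|=2$.* There is a cross edge. Write $S=\{i,i'\}$ and $T=\{j,j'\}$, where $ij$ is the narrowest cross edge. Then
$$(\ell_i+\ell_{j'})(X)+(\ell_{i'}+\ell_j)(Y)=W+w_{ij}+o(1)\ge72-o(1).$$

*Case 3: $|T|=3$ and $S$ is a nonadjacent pair $\{i,i'\}$.* There is one edge $e$ inside $T$, and $\deg i+\deg i'+w_e=62$. By (i), state $E$ has a pair sum of at least
$$\max\{\deg i,\deg i'\}+w_e/2\ge63/2 .$$

*Case 4: $|T|=3$ and $S$ is an adjacent pair.* Label the pentagon so that $S=\{1,2\}$, $T=\{3,4,5\}$, and $23$ is the narrower cross edge. The loss $\ell_4$ does not depend on the state. We have
$$(\ell_2+\ell_5)(X)+(\ell_1+\ell_3)(Y)=W-\ell_4+w_{23}+o(1),$$
$$\max\{\ell_1(E),\ell_2(E)\}+\ell_4\ge\frac{W-\deg4}2+\ell_4 .$$
By (ii), these three pair sums add up to at least $\frac32W+\frac12-o(1)=\frac{187}2-o(1)$.

Thus $\Lambda\ge187/6$. Taking $I=187/6$ in (1) gives $\delta(4,1)\le187/563$.

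### Dimensions five and higher

Let $D\ge6$. Give all edges weight $1$, and give $\{i,i+1\}$ width $R^i$. Put $\eta=2/(D-1)\le2/5$. The right side of (1) is less than $2/(D+1)$ when $I>2+\eta$. So it suffices to prove $\Lambda>2+\eta$.

Suppose not. Take configurations, with $R\to\infty$, in which all pair sums are at most $2+\eta+o(1)$. Pass to a subsequence on which $S,T,Z$ are constant and all edge losses in the named states converge. When using the named states, we work with these limits.

A *run* is a maximal arc of the cycle contained in $S$ or contained in $T$.

**Case A: some run has one vertex.** Say this vertex is in $S$. It loses $2$ in state $E$, so every vertex of $T$ loses less than $1/2$ in that state. Hence no edge lies inside $T$ or joins $T$ to $Z$. All runs of $T$ now have one vertex, and the same argument applies with $S$ and $T$ exchanged. Therefore $Z=\emptyset$ and the blocks alternate.

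Write $D=2m$, with $S$ the set of odd vertices. Let $f_r(t)$ be the loss of $2r$ on the edge $\{2r-1,2r\}$, as a function of $t=t_S-t_T$. It rises from $0$ to $1$ on an interval of length $2R^{2r-1}$. Since $\ell_{2r}+\ell_{2r+1}=2+f_r-f_{r+1}$, we have
$$f_r(t)\le f_{r+1}(t)+\eta+o(1)\qquad\text{for all }t\text{ and all }r\bmod m .$$

Let $[t',t'']$ be the interval on which $f_2$ rises. Then $f_1(t')<1$, so $f_1(t'-2R)=0$. On $[t'-2R,t'']$ the functions $f_3,\dots,f_m$ vary by $o(1)$. Chaining the inequalities for $r=2,\dots,m$ gives
$$1=f_2(t'')\le f_1(t'-2R)+(m-1)\eta+o(1)=\frac{D-2}{D-1}+o(1),$$
a contradiction.

**Case B: all runs have at least two vertices.** If there is no cross edge, a run of length $r$ loses $r+1$ in total. One run from each block then gives $\eta\ge1/r+1/r'\ge4/D$, which is false.

Let $ij$ be the narrowest cross edge. Let $x$ and $y$ be the losses of $i$ and $j$ on their other edges, which lie inside blocks. Comparison with $i$ in state $X$ shows that each vertex of $T\setminus\{j\}$ loses at most $1+\eta-x$. Comparison with $j$ in state $Y$ shows that each vertex of $S\setminus\{i\}$ loses at most $1+\eta-y$. These losses are the same in $X$ and $Y$.

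Put $n=|S|+|T|$. Let $z=1$ if $Z\neq\emptyset$, and $z=0$ otherwise. The total loss on edges other than $ij$ is at least $n-1+z$. Summing the bounds above gives
$$(|T|-2)x+(|S|-2)y\ \le\ (n-2)\eta-1-z\ \le\ 1-\eta-z.\tag{2}$$
The left side is nonnegative, so $Z=\emptyset$.

Let $A\ni i$ and $A'\ni j$ be the runs at this edge, with lengths $r$ and $r'$. By symmetry assume $r\le r'$. Let $1+p$ be the largest loss on $A$ in state $E$, and $1+p'$ the largest loss on $A'$ in state $E'$. Then $p\ge\max\{x,1/r\}$ and $p'\ge y$.

In state $E$, the run $A'$ loses $r'-1$ in total. The vertex $j$ loses $y$, the other end loses at most $p'$, and each interior vertex loses at most $1+\eta-p$. So $1\le y+p'+(r'-2)(\eta-p)$. Adding the symmetric inequality gives
$$2\le x+y+(r+r'-4)\eta-(r'-3)p-(r-3)p'.\tag{3}$$

If $r\ge4$, then (3) gives $2\le(D-4)\eta$, which is false.

If $r=3$, then (2) gives $x+y\le1-\eta$, and (3) gives $1\le\eta+(r'-3)(\eta-\frac13)$. This is false, since either $r'=3$, or $D\ge7$ and $\eta\le\frac13$.

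Finally let $r=2$. In state $E$, the other vertex of $A$ loses $2-x$, and some vertex of $A'$ loses at least $1-1/r'$. Hence $x\ge1-1/r'-\eta$. In each of the following cases the left side of (2) exceeds $1-\eta$.

- If there are only two runs, then $|T|=r'\ge4$, and the left side is at least $2(\frac34-\eta)$.
- If there are more runs and $r'\ge3$, then $|T|\ge r'+2$, and the left side is at least $r'(1-\eta)-1\ge2-3\eta$.
- If there are more runs and $r'=2$, then $D\ge8$ and $\eta\le\frac27$. By symmetry $y\ge\frac12-\eta$ as well, so the left side is at least $4(\frac12-\eta)$.

This contradiction proves Theorem 1. ∎

## 4. A constant-factor gap: proof of Theorem 2

Kassabov [Ka] proved that the symmetric groups have generating sets of bounded size whose Kazhdan constants are bounded away from zero. Every permutation is a product of two involutions. Hence there are absolute constants $m$ and $\kappa>0$ with the following property. For each $D$ there are involutions $\pi_1,\dots,\pi_m$ of $[D]$ such that, in every unitary representation of the symmetric group,
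$$\max_\alpha\|\pi_\alpha v-v\|\ge\kappa\operatorname{dist}(v,\text{invariant vectors})\qquad\text{for all }v.\tag{4}$$

For each transposition $(i\,j)$ of $\pi_\alpha$, put in an edge $ij$ of weight $2^\alpha$ and width $R$. Set
$$U=\tfrac32\sum_{\alpha=1}^m2^\alpha,\qquad a_i=U-\tfrac12\deg i .$$
Then $M=DU$ and $I_i=U+\frac12\deg i\le\frac43U$.

Fix a $k$-flat $F$, take the configuration given by Lemma 5, and write $c_i=I_i-\ell_i$. In every state,
$$DU\operatorname{depth}_\mu(F)\le\tfrac89U(k+1-b)+\sum_r\min_{i\in B_r}c_i+o(1).\tag{5}$$
If $b\ge2$, we will find a state with
$$\sum_r\min_{i\in B_r}c_i\le(U-c)b.\tag{6}$$

Put $\beta_i=1/|B_r|$ for $i\in B_r$, and $\beta_i=0$ for $i\in Z$. For any linear order of the blocks, there is a state in which each edge between two blocks is lost in full by its end in the lower block. In such a state, the sum of the block averages of the $c_i$ is
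$$\sum_{i\notin Z}\beta_ic_i=bU+\sum_e\frac{w_e}2\big(\beta_{\text{other end}}-\beta_{\text{losing end}}\big).\tag{7}$$
Here the last sum is over edges joining two different blocks, or a block and $Z$.

**Ordering by size.** Put larger blocks higher. Every term of the last sum in (7) is then nonpositive, and
$$\sum_r\min_{B_r}c_i\le bU-\tfrac12\Delta_1,\qquad\Delta_1=\sum_\alpha\sum_i|\beta_i-\beta_{\pi_\alpha i}|.\tag{8}$$
If $b\le1$, then $k+1-b\ge(k+1)/2$, so (5) and (8) already give the required bound. Assume from now on that $b\ge2$.

**Ordering at random.** For a uniformly random order, the expectation of (7) is at most $bU$.

Call an ordered pair $i,i'\in B_r$ *split* if, for some $\alpha$ and some $s\ne r$, exactly one of $\pi_\alpha i$ and $\pi_\alpha i'$ lies in $B_s$. By uniqueness of binary expansions, the total edge weights from $i$ and from $i'$ to $B_s$ then differ by at least $2$.

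The difference $c_i-c_{i'}$ depends only on the relative order of at most $2m+1$ blocks. With probability at least $2/(2m+1)$, the blocks $B_r$ and $B_s$ are consecutive among these. In that event, swapping them changes $c_i-c_{i'}$ by at least $2$. Hence $\mathbb E|c_i-c_{i'}|\ge2/(2m+1)$ for every split pair.

The average of the $c_i$ on $B_r$ exceeds their minimum by at least $\frac1{2|B_r|^2}\sum_{i,i'\in B_r}|c_i-c_{i'}|$. So some order satisfies
$$\sum_r\min_{B_r}c_i\le bU-\frac{\Delta_2}{2m+1},\qquad\Delta_2=\sum_{(i,i')\text{ split}}\beta_i^2.\tag{9}$$

**One of the two savings is large.** Let $P$ be the orthogonal projection onto the span of the indicator vectors of the blocks. Its entry $P_{ii'}$ equals $\beta_i$ if $i$ and $i'$ share a block, and $0$ otherwise.

Let the symmetric group act by conjugation on $D\times D$ matrices, with the Hilbert–Schmidt norm. If $J$ is the all-ones matrix, the invariant matrices have the orthonormal basis $J/D$ and $(\mathrm{Id}-J/D)/\sqrt d$. Since $2\le b\le k+1\le d/4$,
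$$\operatorname{dist}(P,\text{invariants})^2\ge b-1-b^2/d\ge b/4 .$$

For $\pi=\pi_\alpha$ we have
$$\tfrac12\|P-\pi P\pi\|^2=\sum_r\sum_{i,i'\in B_r}\beta_i\,(\beta_i-P_{\pi i,\pi i'}).$$
Split pairs contribute at most $\Delta_2$. For any other pair, $\pi i$ and $\pi i'$ share a block or one of them lies in $Z$. Thus $P_{\pi i,\pi i'}$ equals $\beta_{\pi i}$ or $\beta_{\pi i'}$, and the term is at most
$$\beta_i\big(|\beta_i-\beta_{\pi i}|+|\beta_{i'}-\beta_{\pi i'}|\big).$$
These terms total at most $2\Delta_1$.

By (4), $2\Delta_1+\Delta_2\ge\kappa^2b/8$. So (8) or (9) gives (6). Since $U$ is an absolute constant, substituting into (5) and letting $R\to\infty$ proves Theorem 2. ∎

## 5. Fixed codimension: proof of Theorem 3

We construct a measure all of whose projections look like well-separated point sets. We then prove a halfspace discrepancy bound of the type due to Alexander [A].

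Let $N=\lceil100\lambda d\log d\rceil$, and let $g_1,\dots,g_N$ be independent standard Gaussian vectors in $\mathbb R^d$. Let $\mu$ be the average of the uniform measures on the balls $B(g_i,N^{-4})$.

By the standard bound on the norm of a Gaussian matrix, with probability tending to $1$ we have $\frac1N\sum\langle g_i,\theta\rangle^2\le2$ for all unit vectors $\theta$. Then $|g_i|\le\sqrt{2N}$ and $\int\langle x,\theta\rangle^2d\mu\le3$.

Write a flat of codimension $\lambda$ as $\{Tx=z\}$, where $T$ is a $\lambda\times d$ matrix with orthonormal rows. If $|z|>3$, its depth is at most $1/3$ by Chebyshev's inequality. So assume $|z|\le3$.

**Separation.** For fixed $(T,z)$, put $\xi_i=Tg_i-z$ and $y_i=\xi_i/|\xi_i|$. The $y_i$ are independent, with densities at most $C_\lambda$ on $S^{\lambda-1}$. Let $\rho=c_\lambda N^{-1/(\lambda-1)}$. Call $i$ *bad* if $|\xi_i|<1/N$, or if $\min_\pm|y_i\pm y_j|<\rho$ for some $j<i$. Otherwise call $i$ *good*.

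If $c_\lambda$ is small and $d$ is large, the conditional probability that $i$ is bad, given the earlier points, is at most $10^{-5}$. So the probability of at least $N/10$ bad indices is at most $2^N10^{-N/2}\le e^{-N/3}$.

The pairs $(T,z)$ have an $N^{-4}$-net of size at most $(9N^4)^{\lambda(d+1)}\le e^{N/4}$, for the norm $\max\{\|T\|,|z|\}$. We may therefore fix the $g_i$ so that the moment bounds hold and every net point has fewer than $N/10$ bad indices.

Now take any flat $\{T'x=z'\}$ with $|z'|\le3$. Define the $y_i$ and the good indices using a nearest net point. Let $\nu$ be the image of $\mu$ under
$$x\mapsto\frac{T'x-z'}{|T'x-z'|}.$$
For $x\in B(g_i,N^{-4})$ we have $|T'x-z'-\xi_i|\le N^{-3}$. So if $i$ is good, the image of this ball lies within $2N^{-2}$ of $y_i$.

**Odd moments.** Let $Q=C_\lambda\rho^{-2}$, which is $O_\lambda(N)$. For odd $q\in[Q,2Q]$, put
$$H(y)=\sum_{j\text{ good}}\langle y,y_j\rangle^q\qquad(y\in S^{\lambda-1}).$$
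The points $\pm y_j$ with $j$ good are $\rho$-separated, and
$$|\langle y,y_j\rangle|^q\le\exp\big(-\tfrac q2\min_\pm|y\pm y_j|^2\big).$$
By a packing estimate, the terms with $\min_\pm|y\pm y_j|\ge\rho/2$ have total absolute value at most $\sum_{s\ge1}(Cs)^\lambda e^{-Q\rho^2s^2/8}$. This is at most $1/4$ if the constant in $Q$ is large. There is at most one other term.

Hence $|H|\le5/4$ everywhere, and $H\ge1/2$ within $2N^{-2}$ of each good $y_i$. It follows that
$$\int H\,d\nu\ge\tfrac9{10}\cdot\tfrac12-\tfrac1{10}\cdot\tfrac54\ge\tfrac14,\qquad\Big\|\sum_{j\text{ good}}y_j^{\otimes q}\Big\|^2=\sum_{j\text{ good}}H(y_j)\le\tfrac54N .$$
By Cauchy–Schwarz, the tensor $\Theta_q=\int y^{\otimes q}d\nu$ satisfies $\|\Theta_q\|^2\ge1/(20N)$.

**An unbalanced halfspace.** Let $\Phi(u)=\int\operatorname{sign}\langle u,y\rangle\,d\nu(y)$. For uniform $u\in S^{\lambda-1}$,
$$\mathbb E\big[\operatorname{sign}\langle u,y\rangle\operatorname{sign}\langle u,y'\rangle\big]=\tfrac2\pi\arcsin\langle y,y'\rangle .$$
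Also $\arcsin s=\sum_{q\text{ odd}}\gamma_qs^q$, with summable coefficients $\gamma_q\ge cq^{-3/2}$. Therefore
$$\mathbb E\,\Phi(u)^2=\frac2\pi\sum_{q\text{ odd}}\gamma_q\|\Theta_q\|^2\ge\frac c{N\sqrt Q}\ge c_\lambda N^{-\lambda/(\lambda-1)} .$$
As $\Phi$ is odd, some $u$ has $\Phi(u)\ge c_\lambda N^{-\lambda/(2\lambda-2)}$. The halfspace $\{\langle u,T'x-z'\rangle\le0\}$ contains the flat and has measure $(1-\Phi(u))/2$. ∎

## 6. Deep flats exist: proof of Theorem 4

We normalize the measure and then take a random subspace, a strategy also used in [Kl]. By Section 1, we may assume that $\mu$ is uniform on points $p_1,\dots,p_N$ in general position, with $N>D$.

Any $D$ of the vectors $(1,p_i)\in\mathbb R^D$ are linearly independent. Under this hypothesis, Forster's theorem [F] gives an invertible matrix $A$ such that the unit vectors $x_i=A(1,p_i)/|A(1,p_i)|$ satisfy
$$\int\langle u,x\rangle^2d\sigma(x)=\frac{|u|^2}D\qquad(u\in\mathbb R^D),\tag{10}$$
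where $\sigma$ is the uniform measure on the $x_i$.

To obtain depth $a>0$, it suffices to find a $\lambda$-dimensional subspace $V\subset\mathbb R^D$ such that
$$\sigma\{\langle u,x\rangle\le0\}\ge a\qquad\text{for all }u\in V\setminus\{0\}.\tag{11}$$
Indeed, the affine functions $p\mapsto\langle u,A(1,p)\rangle$ with $u\in V$ then include no nonzero constant. Their common zero set is a $k$-flat of depth at least $a$.

### Part (a)

Let
$$B=\Big\{u\in S^{D-1}:\int|\langle u,x\rangle|\,d\sigma\le2\sqrt{a/D}\Big\}.$$
Suppose a unit vector $u$ satisfies $\int\langle u,x\rangle\,d\sigma=0$ and $\sigma\{\langle u,x\rangle\le0\}<a$. Then $u\in B$, by (10) and Cauchy–Schwarz applied to the negative part of $\langle u,x\rangle$.

It is therefore enough to find a subspace of codimension at most $k$ that misses $B$. Imposing the mean-zero condition leaves dimension at least $D-k-1=\lambda$. We may assume $B\neq\emptyset$.

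For $u\in B$, $g\in\mathbb R^D$ and $\tau>0$, identity (10) gives
$$\langle g,u\rangle=D\int\langle g,x\rangle\langle u,x\rangle\,d\sigma\le2\tau\sqrt{Da}+\sqrt D\Big(\int(|\langle g,x\rangle|-\tau)_+^2\,d\sigma\Big)^{1/2}.$$
For standard Gaussian $g$ and unit $x$ we have $\mathbb E(|\langle g,x\rangle|-\tau)_+^2\le e^{-\tau^2/2}$. Taking $\tau^2=2\log(1/a)$ yields
$$w(B):=\mathbb E\sup_{u\in B}\langle g,u\rangle\le3\sqrt{Da\log(e/a)} .$$

Gordon's inequality [G] states that a $k\times D$ standard Gaussian matrix $\Gamma$ satisfies
$$\mathbb E\min_{u\in B}|\Gamma u|\ge \frac k{\sqrt{k+1}}-w(B)$$
for every nonempty closed subset $B$ of the sphere. So the kernel of some such matrix misses $B$ whenever $18Da\log(e/a)<k$. This holds for $a=ck/(d\log(ed/k))$ with $c$ small. ∎

### Part (b)

Let $G$ be a $D\times\lambda$ standard Gaussian matrix, and let $g$ be a standard Gaussian vector in $\mathbb R^\lambda$.

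We use the geometric Brascamp–Lieb inequality [Ba, BCCT] in its Gaussian form. If orthogonal projections $P_i$ and weights $\theta_i>0$ satisfy $\sum\theta_iP_i=\mathrm{Id}$, then for nonnegative functions $f_i$,
$$\mathbb E\prod_i f_i(P_iG)^{\theta_i}\le\prod_i\big(\mathbb Ef_i(P_iG)\big)^{\theta_i}.$$
By (10), this applies to the projections onto $x_i\otimes\mathbb R^\lambda$, with $\theta_i=D/N$. For every bounded measurable $\varphi$ we get
$$\mathbb E\exp\Big(D\int\varphi(G^{\mathsf T}x)\,d\sigma\Big)\le\big(\mathbb Ee^{\varphi(g)}\big)^D .$$
The right side is the moment generating function of a sum of $D$ independent copies of $\varphi(g)$. So the usual proof of Bernstein's inequality applies. If $|\varphi|\le2$, then with probability at least $1-2e^{-t}$,
$$\Big|\int\varphi(G^{\mathsf T}x)\,d\sigma-\mathbb E\varphi(g)\Big|\le C\Big(\sqrt{\frac{t\,\mathbb E\varphi(g)^2}D}+\frac tD\Big).\tag{12}$$

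Put $s=\lambda/D$, $J=\lceil\log_2(1/s)\rceil$, and $\Phi(v)=\int\operatorname{sign}\langle Gv,x\rangle\,d\sigma$. For $1\le j\le J$, choose a $2^{-j}$-net $\mathcal N_j$ of $S^{\lambda-1}$ with at most $e^{2j\lambda}$ points.

For unit vectors $v,v'$, the signs of $\langle g,v\rangle$ and $\langle g,v'\rangle$ differ with probability at most $|v-v'|$. Apply (12) with $t=10j\lambda$ at level $j$, and take a union bound. With positive probability, $G$ is injective, $\|G\|\le C\sqrt D$, and all of the following hold:

- $|\Phi(v)|\le C\sqrt s$ for $v\in\mathcal N_1$.
- $|\Phi(v)-\Phi(v')|\le C\big(\sqrt{j2^{-j}s}+js\big)$ for $v\in\mathcal N_j$ and $v'\in\mathcal N_{j-1}$ with $|v-v'|\le3\cdot2^{-j}$.
- $\sigma\{|\langle Gv,x\rangle|\le\sqrt s\}\le C(\sqrt s+Js)$ for $v\in\mathcal N_J$.

Given a unit vector $v$, let $v_j$ be a nearest point of $\mathcal N_j$. The signs of $\langle Gv,x\rangle$ and $\langle Gv_J,x\rangle$ can differ only if
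$$|\langle Gv_J,x\rangle|\le\sqrt s\qquad\text{or}\qquad|\langle G(v-v_J),x\rangle|\ge\sqrt s .$$
By (10) and Chebyshev's inequality, the second event has measure at most $Cs$. Summing along $v_1,\dots,v_J,v$ gives
$$|\Phi(v)|\le C(\sqrt s+J^2s)\le C'\sqrt s .$$
Since $\sigma\{\langle Gv,x\rangle\le0\}\ge(1-\Phi(v))/2$, the image of $G$ satisfies (11) with $a=\frac12-C'\sqrt{\lambda/D}$. If this number is not positive, the claimed bound is trivial. ∎
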